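\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf The Tamari chains realized by KP line solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tropical approximation, a generic tree-shaped line soliton solution of the KP-II equation with $n$ phases runs through a maximal chain of the Tamari lattice $\bbT_{n-2}$, as shown by Dimakis and M\"uller-Hoissen. We determine which chains occur: they are those for which an explicit bilinear system has a positive solution. All maximal chains occur if and only if $n\le 6$. The number of chains that occur is $n^{(4+o(1))n}$, and it is $n^{(2+o(1))n}$ for every fixed choice of the spectral parameters. Deciding whether a given chain occurs is complete for the existential theory of the reals.
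\end{abstract}

\section{Introduction}
Line soliton solutions of the Kadomtsev-Petviashvili (KP) II equation form planar networks that change their shape in time. The networks seen at a fixed time are governed by the combinatorics of the totally non-negative Grassmannian \cite{KW14,KK21,GPW22}. For the simplest class, where the $\tau$-function is a sum of $n=M+1$ exponentials, Dimakis and M\"uller-Hoissen \cite{DMH11} described the whole evolution. Their main theorem says that a solution without coincidences of critical times passes through a maximal chain of the Tamari lattice $\bbT_{n-2}$. They verified the converse for $n\le6$, and their later account \cite[caption of Figure~1]{DMH12} speaks of a realization of the maximal chains for every Tamari lattice.

In this work we complete their theorem to a necessary and sufficient condition (Theorem~\ref{thm:criterion}) and draw three consequences. First, the converse is false for every $n\ge7$, even if all parameters of the solution may be adapted to the chain (Theorem~\ref{thm:range}). Second, the number $R(n)$ of chains that occur satisfies
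\[
 \log R(n)=4n\log n+O(n\log\log n),
\]
and the constant $4$ becomes $2$ if the spectral parameters are fixed in any way (Theorem~\ref{thm:count}). For comparison, the logarithm of the number of longest chains alone is $(\frac12+o(1))n^2\log n$, by the formula in \cite{FN14}. Third, recognizing the chains that occur is as hard as deciding whether a system of polynomial equations has a real solution (Theorem~\ref{thm:hard}).

We represent the elements of $\bbT_{n-2}$ by triangulations of a convex polygon with vertices $1,\dots,n$, which are dual to rooted binary trees. An \emph{edge} is a side or a diagonal. For $i<j<k<l$, the \emph{flip} $ijkl$ replaces the diagonal $ik$ of the quadrilateral $ijkl$ by $jl$. This is a right rotation of the tree. A maximal chain is a sequence of flips leading from the fan of all diagonals at $1$ to the fan of all diagonals at $n$.

Up to exchanges of commuting flips, maximal chains are triangulations of the three-dimensional cyclic polytope \cite{Ram97}; see \cite{Wil20} for the higher orders in the soliton setting. Athanasiadis, De Loera, Reiner and Santos \cite{ADRS00} proved that all subdivisions of this polytope are regular for $n\le8$, whereas for $n\ge9$ each choice of parameters leaves a non-regular one. That result does not see the order of commuting flips, which is where our obstruction for $n=7$ lies. For fixed spectral parameters, the chains that occur are the coherent monotone paths on a secondary polytope, in the sense of \cite{BS94}. Counting such paths on a different associahedron, that of Loday, is posed as a problem in \cite{JP25}. Karpman and Kodama \cite{KK21} found non-realizable \emph{static} patterns for higher Grassmannians, and Hoffmann and Merckx \cite{HM18} proved a hardness result analogous to ours for allowable sequences.

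In section~\ref{sec:lengths} we derive the criterion, and in section~\ref{sec:range} we find the range in which every chain satisfies it. Section~\ref{sec:count} counts the evolutions, and section~\ref{sec:hard} treats the recognition problem. Section~\ref{sec:conclusions} contains some concluding remarks. Two combinatorial facts needed along the way are proved in Appendix~\ref{AppA}.

\section{Branch lengths of tree-shaped line soliton solutions}
\label{sec:lengths}
Let $n\ge4$ and $[n]=\{1,\dots,n\}$. The solutions of $(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0$ that we consider are
\[
 u=2(\log\tau)_{xx},\qquad \tau=\sum_{i=1}^n e^{\theta_i},\qquad \theta_i=p_ix+p_i^2y+p_i^3t+c_i,
\]
with real constants $p_1<\dots<p_n$ (the spectral parameters) and $c_1,\dots,c_n$. We call the pair $(p,c)$ a \emph{solution}. For $h\in\bbR^n$ and $I\subset[n]$, the divided difference
\[
 h[I]=\sum_{i\in I}\frac{h_i}{\prod_{j\in I\setminus i}(p_i-p_j)}
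\]
satisfies
\begin{equation}\label{dd}
 h[K\setminus k]-h[K\setminus l]=(p_l-p_k)\,h[K]\qquad(k,l\in K).
\end{equation}
From now on $h_i=c_i+p_i^3t$. Three phases with index set $\sigma$ agree at a point with $y$-coordinate $y_\sigma(t)=-h[\sigma]$. For $|I|=4$ we have $h[I]=t-t_I$, where $t_I=-c[I]$ is the \emph{critical time} of $I$. It is unchanged by a common translation of the $p_i$. A solution is \emph{generic} if its critical times are pairwise different. Since $t_I-t_J$ is a non-zero linear form in $c$ for $I\ne J$, the generic $c$ are dense for every $p$.

In the tropical approximation $\log\tau$ is replaced by $\max_i\theta_i$. Let us join $i$ and $j$ if, at time $t$, there is a point where $\theta_i=\theta_j$ exceeds all other phases. This gives a subdivision $\Delta(t)$ of the polygon with vertices $(p_i,p_i^2)$, dual to the soliton graph. It is the projection of the upper hull of the points $(p_i,p_i^2,h_i)$; see \cite{KK21} for this duality.

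A diagonal $e=ij$, $i<j$, of a triangulation $\Delta$ lies in two triangles. One has an \emph{inner apex} $\inn(e)$ between $i$ and $j$, and the other has an \emph{outer apex} $\out(e)$. By (\ref{dd}),
\begin{equation}\label{L}
 L_e(t):=y_{e\cup\out(e)}(t)-y_{e\cup\inn(e)}(t)=(p_{\inn(e)}-p_{\out(e)})(t-t_I),
\end{equation}
where $I$ is the quadrilateral formed by the two triangles. This is the signed extent, in the $y$-direction, of the soliton branch dual to $e$. It is positive precisely when the lifted triangles form a strictly concave fold. Concavity of a piecewise linear function can be tested edge by edge \cite[section~2.3]{DRS10}, so
\begin{equation}\label{local}
 \Delta(t)=\Delta\quad\Longleftrightarrow\quad L_e(t)>0\ \text{ for all diagonals $e$ of }\Delta .
\end{equation}

Let $C=(\Delta_0,\dots,\Delta_f)$ be a maximal chain with flips $I_1,\dots,I_f$. A solution \emph{realizes} $C$, with \emph{event times} $t_1<\dots<t_f$, if $\Delta(t)=\Delta_s$ for $t_s<t<t_{s+1}$, where $t_0=-\infty$ and $t_{f+1}=\infty$. The main theorem of \cite{DMH11} states that every generic solution realizes a maximal chain. The \emph{reflection} $i\mapsto n+1-i$, $p\mapsto-p$ reverses time and maps chains to reversed chains.

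For $j<n$ let $r(j)$ be the largest neighbor of $j$ in a triangulation. The flip $ijkl$ raises $r(j)$ from $k$ to $l$ and changes no other value of $r$. Hence an edge is created at most once along $C$, and it is present in consecutive triangulations. Diagonals at $1$ are never created, and diagonals at $n$ are never removed. All other diagonals that occur are both created and removed, and we call them \emph{transient}.

\begin{proposition}\label{prop:order}
A solution realizes $C$ if and only if $t_{I_1}<\dots<t_{I_f}$. These are then its event times.
\end{proposition}
\noindent\textit{Proof:} Suppose the solution realizes $C$. Applying (\ref{L}) and (\ref{local}) to the diagonal removed by $I_s$ gives $t_s\le t_{I_s}$. Applying them to the diagonal created by $I_s$ gives $t_s\ge t_{I_s}$.

Conversely, assume that the numbers $t_s:=t_{I_s}$ increase. For $t_s<t<t_{s+1}$ define $L_e(t)$ by means of $\Delta_s$. At time $t_s$ the four numbers $y_\sigma$, $\sigma\subset I_s$, coincide. So $L_e$ is continuous during the lifetime of $e$ and vanishes when $e$ is created or removed.

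The flip $ijkl$ changes the outer apexes of $ij$, $jk$, $kl$ by $k\to l$, $i\to l$, $i\to j$, respectively, and the inner apex of $il$ by $k\to j$. Thus the slope $p_{\inn(e)}-p_{\out(e)}$ never increases, and $L_e$ is concave. For a transient diagonal, $L_e$ starts with positive slope and vanishes at both ends, so it is positive in between. For a diagonal at $1$ the slope is always negative, and for a diagonal at $n$ it is always positive, so again $L_e>0$. Now (\ref{local}) applies. \hfill$\square$
\vskip.2cm

In particular, realizing $C$ is an open condition. A chain that is realized is therefore realized by a generic solution with the same $p$.

Let $\inn_s(e)$ and $\out_s(e)$ be the apexes of $e$ in $\Delta_s$, and put $\delta_s=t_{s+1}-t_s$. A branch that appears and later disappears must shrink by as much as it has grown. This is expressed by the \emph{balance equations} of $C$,
\begin{equation}\label{balance}
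 \sum_{s:\;e\in\Delta_s}\delta_s\,\big(p_{\inn_s(e)}-p_{\out_s(e)}\big)=0\qquad\text{for each transient diagonal $e$ of $C$}.
\end{equation}
There is no other restriction on an evolution.

\begin{theorem}\label{thm:criterion}
Let $C$ be a maximal chain, $p_1<\dots<p_n$ and $t_1<\dots<t_f$. There is a solution $(p,c)$ realizing $C$ with these event times if and only if (\ref{balance}) holds. Hence the evolutions of generic solutions are exactly the maximal chains whose balance equations can be solved with all $\delta_s>0$ and all $p_{i+1}-p_i>0$.
\end{theorem}
\noindent\textit{Proof:} The left side of (\ref{balance}) is the total change of $L_e$ during the lifetime of $e$, so the equations are necessary.

Suppose they hold. Then each diagonal $e$ of $C$ has a continuous function $\lambda_e$ on its lifetime that has slope $p_{\inn_s(e)}-p_{\out_s(e)}$ on $(t_s,t_{s+1})$ and vanishes at the finite ends of the lifetime. The linear forms $c\mapsto t_{\{1,j-1,j,j+1\}}$, $3\le j\le n-1$, are independent, since each involves a new variable $c_{j+1}$. By (\ref{L}) we can thus choose $c$ such that $L_e=\lambda_e$ for $t\le t_1$ and all diagonals $e$ of $\Delta_0$.

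Assume that $L_e=\lambda_e$ up to time $t_s$. For the diagonal removed by $I_s$ we get $L_e(t_s)=0$, so $t_{I_s}=t_s$. The four numbers $y_\sigma(t_s)$, $\sigma\subset I_s$, then coincide. Hence $L_e(t_s)=\lambda_e(t_s)$ for all diagonals of $\Delta_s$, including the new one. The slopes agree as well, so $L_e=\lambda_e$ up to time $t_{s+1}$. By induction $t_{I_s}=t_s$ for all $s$, and Proposition~\ref{prop:order} applies. \hfill$\square$

\begin{example}\label{ex:hexagon}
Let $n=6$ and let $H^+$ be the chain $1234,\,1245,\,1256,\,2456,\,2346$. Its transient diagonals are $24$ and $25$, with balance equations
\[
 \delta_1(p_3-p_1)=(\delta_2+\delta_3)(p_5-p_3)+\delta_4(p_6-p_3),\qquad
 \delta_2(p_4-p_1)=\delta_3(p_6-p_4).
\]
The first implies $\delta_1(p_4-p_1)>\delta_4(p_6-p_4)$, and the second then gives $\delta_1\delta_3>\delta_2\delta_4$. Conversely, assume this inequality. Put $p_4-p_1=\delta_3$ and $p_6-p_4=\delta_2$, and take $p_5$ slightly larger than $p_4$. In the first equation the left side is smaller than the right side for $p_3=p_1$, and larger for $p_3=p_4$. So some $p_3\in(p_1,p_4)$ solves it, and $p_2\in(p_1,p_3)$ is arbitrary.

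Thus $H^+$ can be realized with event times $t_1<\dots<t_5$ if and only if
\[
 Q(t_1,\dots,t_5):=\frac{(t_2-t_1)(t_4-t_3)}{(t_3-t_2)(t_5-t_4)}>1 .
\]
For the reflected chain $H^-$ the condition is $Q<1$.
\end{example}

\section{The range in which all chains are realized}
\label{sec:range}
\setcounter{equation}{0}
We first recover the positive result of \cite{DMH11} from the criterion.

\begin{proposition}\label{prop:small}
For $n\le6$ and any $p$, every maximal chain is realized.
\end{proposition}
\noindent\textit{Proof:} A balance equation begins with a positive term and ends with a negative one, so a single equation can always be solved with positive $\delta_s$. More than one equation can only arise for $n=6$, where the possible transient diagonals are $24$, $35$ and $25$. If $24$ and $35$ both occur, then so does $25$ (Proposition~\ref{prop:graph}(2)). We may therefore assume that $25$ occurs, and we solve its equation first.

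If $24$ occurs, its positive terms come from the triangulations containing the triangle $124$. This triangle is removed by the flip that raises $r(2)$ from $4$ to $5$, which creates $25$. So these triangulations contain neither $25$ nor the crossing diagonal $35$. We can rescale the corresponding $\delta_s$ to balance $24$ without affecting the other equations. By reflection, the same applies to the negative terms of $35$. \hfill$\square$

\begin{proposition}\label{prop:seven}
For $n\ge7$, no solution realizes a maximal chain beginning with the flips
\begin{equation}\label{bad}
 1456,\quad 1234,\quad 1246,\quad 1267,\quad 2467,\quad 4567,\quad 2347 .
\end{equation}
\end{proposition}
\noindent\textit{Proof:} These flips perform the replacements
\[
 15\to46,\quad 13\to24,\quad 14\to26,\quad 16\to27,\quad 26\to47,\quad 46\to57,\quad 24\to37 .
\]
The balance equations of $24$ and $46$ are
\begin{align*}
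 \delta_2(p_3-p_1)&=(\delta_3+\delta_4)(p_6-p_3)+(\delta_5+\delta_6)(p_7-p_3),\\
 \delta_5(p_7-p_5)&=(\delta_1+\delta_2)(p_5-p_1)+(\delta_3+\delta_4)(p_5-p_2).
\end{align*}
They lead to the contradiction
\[
 \delta_2(p_3-p_1)>\delta_5(p_7-p_3)>\delta_5(p_7-p_5)>\delta_2(p_5-p_1)>\delta_2(p_3-p_1).
\]
\hfill$\square$
\vskip.2cm

The flips (\ref{bad}) can be applied to the initial fan for every $n\ge7$, and any sequence of flips extends to a maximal chain. We have reached the following conclusion.

\begin{theorem}\label{thm:range}
Every maximal chain of $\bbT_{M-1}$ is realized by a solution with $M+1$ phases if and only if $M\le5$. \hfill$\square$
\end{theorem}

\section{The number of evolutions}
\label{sec:count}
Let $R(n)$ be the number of maximal chains realized by solutions with $n$ phases. Let $R_p(n)$ be the number of those realized with a given $p$. In all estimates $n$ is large and the implied constants are absolute.

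\subsection{Joining solutions}
Let $V_1,\dots,V_g$ be consecutive intervals covering $[n]$, each with at least four elements, such that the last element of one is the first element of the next. We call them \emph{blocks}. Let $C_\nu$ be a maximal chain for the polygon $V_\nu$. A \emph{shuffle} is a list $\omega$ of all flips of these chains that preserves the order within each chain.

\begin{proposition}\label{prop:join}
There are lists of flips $\alpha,\beta$, depending only on the blocks and computable in polynomial time, such that $\alpha\omega\beta$ is a maximal chain for every shuffle $\omega$. It is realized with a given $p$ if and only if the $C_\nu$ have realizations, with the restrictions of $p$, whose event times are ordered as in $\omega$.
\end{proposition}
\noindent\textit{Proof:} For two blocks $\{1,\dots,a\}$ and $\{a,\dots,n\}$, let $\alpha$ consist of the flips $\{1,a,j,j+1\}$, $j=a+1,\dots,n-1$. They lead to the triangle $\{1,a,n\}$ together with the initial fans of the two blocks. Let $\beta$ consist of the flips $\{i,i+1,a,n\}$, $i=1,\dots,a-2$. They lead from this triangle and the final fans of the blocks to the fan at $n$.

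Given realizations on the blocks, add a constant to one of the two vectors $c$ so that they agree at $a$. Then replace $c_i$ by $c_i-\Lambda\max(p_i-p_a,0)$. The added function is affine on each block, so the critical times within the blocks do not change. The critical times of the flips in $\alpha$ and $\beta$ become
\[
 -\frac{\Lambda}{(p_j-p_1)(p_{j+1}-p_1)}+O(1)\qquad\text{and}\qquad
 \frac{\Lambda}{(p_n-p_i)(p_n-p_{i+1})}+O(1),
\]
respectively, as $\Lambda\to\infty$. For large $\Lambda$ the critical times therefore increase along $\alpha\omega\beta$, and Proposition~\ref{prop:order} applies.

Further blocks are attached one at a time. At each stage we take $\Lambda$ so large that the new flips precede, respectively follow, all flips added earlier and the events of all $g$ blocks. The converse follows by applying Proposition~\ref{prop:order} to each block. \hfill$\square$
\vskip.2cm

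If $p$ is not prescribed, the realizations on the blocks may have arbitrary spectral parameters, since these can be translated to fit together.

\subsection{The lower bounds}
We use one block as a clock, against which the parameters of many small blocks are read off. The following observation supplies the events.

\begin{proposition}\label{prop:convex}
Put $A_i=t_{\{i,i+1,i+2,i+3\}}$. If a generic solution satisfies $A_1<\dots<A_{n-3}$, its chain contains all $\binom{n-2}{2}$ flips $\{i,i+1,j,j+1\}$ with $j\ge i+2$.
\end{proposition}
\noindent\textit{Proof:} By (\ref{dd}), the hypothesis says that $c[K]<0$ for all sets $K$ of five consecutive indices. If a five-element set $K$ has a gap $l$, then (\ref{dd}) for $K\cup l$ writes $c[K]$ as a convex combination of two divided differences of the same order with smaller span. By induction, $c[K]<0$ for all $K$ with $|K|=5$.

Let $I=\{i,i+1,j,j+1\}$ and $t=t_I$. The polynomial $P$ interpolating $h$ on $I$ has degree at most two. For $l\notin I$, Newton's formula gives
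\[
 h_l-P(p_l)=c[I\cup l]\prod_{k\in I}(p_l-p_k)<0 .
\]
So $I$ is a cell of $\Delta(t_I)$, and the flip $I$ takes place at this time. \hfill$\square$

\begin{proposition}\label{prop:lower}
We have $\log R_p(n)\ge2n\log n-O(n\log\log n)$ for every $p$, and $\log R(n)\ge4n\log n-O(n\log\log n)$.
\end{proposition}
\noindent\textit{Proof:} Let $q=\lfloor\log n\rfloor$ and $g=\lfloor n/q\rfloor$. Divide $[n]$ into $g$ small blocks with $q$ elements each and one block, the clock, with $n_0=n-g(q-1)\ge n/q$ elements. On the clock take $c_i=-p_i^4$, so that $t_I=\sum_{i\in I}p_i$. In what follows, the vectors $c$ on all blocks are perturbed slightly, so that the solutions are generic and no two event times coincide. The clock is perturbed once and for all.

Suppose first that $p$ is given. By Proposition~\ref{prop:convex} the clock has $N=\binom{n_0-2}{2}$ events. On a small block the times $A_1,\dots,A_{q-3}$ are independent linear forms in $c$. We place them, in increasing order, in any $q-3$ of the $N-1$ intervals between consecutive clock events. They are then event times of the block. Proposition~\ref{prop:join} yields a realized chain, from which all these choices can be read off. Hence
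\[
 R_p(n)\ge\binom{N-1}{q-3}^{g}\ge\Big(\frac{N-1}{q}\Big)^{g(q-3)} .
\]
Since $g(q-3)=n-O(n/\log n)$ and $\log N=2\log n-O(\log\log n)$, the first bound follows.

Now let $p$ vary. Put $w=\lfloor n_0/2\rfloor-1$. On the clock take $p_i=i$ for $i\le w+1$ and $p_{w+1+j}=w(j+1)$ for $j\ge1$. The flips $\{i,i+1,w+1+j,w+2+j\}$ with $1\le i,j\le w$ occur at the times $2(i+wj)+3w+1$, which are equally spaced. Rescaling $c$ and adding a multiple of $p^3$, we make these times $1,2,\dots,N$, where now $N=w^2$.

On a small block, again indexed from $1$, put $B_i=t_{\{i,i+1,i+3,i+4\}}$. By (\ref{dd}),
\begin{equation}\label{pent}
 (B_i-A_i)(p_{i+2}-p_i)=(A_{i+1}-B_i)(p_{i+4}-p_{i+2}).
\end{equation}
Let $H=\lfloor N/(2q)\rfloor$. We prescribe the $2q-7$ times $A_1,B_1,A_2,\dots,A_{q-3}$, taking for the $\nu$-th of them any number in $(\mathbb Z+\frac12)\cap[\nu H,(\nu+q^{-3})H]$. Set $p_i=i$ for $i\le4$ and define the remaining $p_i$ by (\ref{pent}). The ratios $(B_i-A_i)/(A_{i+1}-B_i)$ are $1+O(q^{-3})$. Hence $p_{i+2}-p_i=2+O(q^{-2})$ and $p_i=i+O(q^{-1})$, so $p$ is increasing.

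Choose $c$ so that the $A_i$ have the prescribed values. By (\ref{pent}), the $B_i$ then have theirs too. All of them are event times by Proposition~\ref{prop:convex}. As before, different choices give different chains, so
\[
 R(n)\ge(q^{-3}H-1)^{g(2q-7)} .
\]
This is the second bound. \hfill$\square$

\subsection{The upper bounds}
Following Goodman and Pollack \cite{GP86}, we count sign patterns by means of Warren's theorem \cite{War68}: for $N\ge D$, a list of $N$ real polynomials of degree at most $d$ in $D$ variables takes at most $(4edN/D)^D$ sign vectors in $\{+,-\}^N$. After multiplication by two positive Vandermonde determinants, $t_I-t_J$ is a polynomial of degree at most $10$ in $(p,c)$.

Comparing all pairs of critical times would give $14$ in place of the constant $4$. We show that, after recording a small amount of information, only $n^3(\log n)^{O(1)}$ comparisons remain. The information comes from a random sample, in the spirit of Clarkson and Shor \cite{CS89}. We also need the theorem of Capoyleas and Pach \cite{CP92}: a straight-line graph on $m$ points in convex position without $k+1$ pairwise crossing edges has at most $2km$ edges.

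For $i<j<k<l$ we write $ik\prec jl$. The \emph{graph} of a chain consists of all edges that occur in it.

\begin{proposition}\label{prop:upper}
We have $\log R_p(n)\le2n\log n+O(n\log\log n)$ for every $p$, and $\log R(n)\le4n\log n+O(n\log\log n)$.
\end{proposition}
\noindent\textit{Proof:} It suffices to consider generic solutions. Let one of them realize the chain $C$.

\emph{The first step: a record of the solution.} Put $B=\lceil\log^2n\rceil$, $m=\lceil n/B\rceil$ and $\pi(i)=\lceil i/B\rceil$. Contracting the sides of the polygon within each fiber of $\pi$ turns a triangulation $\Delta$ into a triangulation $\pi\Delta$ of the $m$-gon. Its edges and triangles are the non-degenerate images of those of $\Delta$. A flip $I$ induces the flip $\pi(I)$ if $|\pi(I)|=4$, and leaves $\pi\Delta$ unchanged otherwise. So $C$ induces a maximal chain $\pi C$. Let $\Gamma$ be its graph. By Proposition~\ref{prop:graph}(4) there are $e^{O(n)}$ possibilities for $\Gamma$.

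Let $\kappa=\lceil5\log^3n\rceil$. For each $\Gamma$ fix a set $S\subset[m]$ as in Proposition~\ref{prop:sample}, and put $V=\pi^{-1}(S)$. Then $|V|=O(n/\log n)$. The \emph{record} of the solution consists of $\Gamma$ and the order of all critical times $t_J$, $J\subset V$. These times depend on only $2|V|$ variables. By Warren's theorem there are $e^{O(n)}$ records.

\emph{The second step: time windows.} The phases indexed by $V$ form a solution of their own, with subdivisions $\Delta_V(t)$. Its chain is determined by the record, by Proposition~\ref{prop:order}. Call an edge of $\Gamma$ \emph{sampled} if both its ends lie in $S$. Omitting phases cannot hide a boundary between two of the remaining ones. Hence a sampled edge $f$ belongs to $\pi\Delta_V(t)$ whenever it belongs to $\pi\Delta(t)$. Let $(f_-,f_+)$ be its lifetime in $\pi\Delta_V(t)$. For $e\in\Gamma$ define the open interval
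\[
 W_e=\Big(\max_{f\prec e}f_-,\ \min_{f\succ e}f_+\Big),
\]
where $f$ runs over sampled edges, and an empty maximum or minimum is $-\infty$ or $+\infty$.

If $f\prec e$, then $f$ lives in $\pi\Delta(t)$ during a time interval that ends no later than the creation of $e$ (Proposition~\ref{prop:graph}(1)). So $f_-$ is strictly smaller than the creation time of $e$. The same argument applies at the other end. Therefore $W_e$ contains the closure of the lifetime of $e$ in $\pi\Delta(t)$.

Suppose that $e\prec f\prec f'\prec e'$ with $f,f'$ sampled. Proposition~\ref{prop:graph}(1), applied to the chain of $\pi\Delta_V(t)$, gives $f_+\le f'_-$. Hence $W_e$ and $W_{e'}$ are disjoint. By the choice of $S$, the graph
\[
 \Gamma_t=\{e\in\Gamma: t\in W_e\}
\]
therefore has no $2\kappa+2$ pairwise crossing edges, for any $t$. By the Capoyleas--Pach theorem, each of its subgraphs has a vertex of degree at most $8\kappa+4$. Removing such vertices one by one, we see that $\Gamma_t$ has $O(m\kappa^3)$ cliques with at most four vertices.

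\emph{The third step: the remaining comparisons.} Call a four-element set $I\subset[n]$ a \emph{candidate} if $\pi(I)$ is contained in a flip of $\pi C$. Its \emph{window} $W_I$ is the intersection of the $W_e$ over all pairs $e\subset\pi(I)$; it is $\bbR$ if there is no such pair. The record determines the set of candidates (Proposition~\ref{prop:graph}(3)). It also determines which sets $J\subset V$ supply the finite ends $t_J$ of each window, and the relative position of any two windows.

Every flip $I$ of $C$ is a candidate. Indeed, $\pi(I)$ is either a flip of $\pi C$, or a triangle, edge or vertex occurring in $\pi C$, and Proposition~\ref{prop:graph}(3) applies. Moreover $t_I\in W_I$, because each pair in $I$ is an edge just before or just after $t_I$.

There are at most $m^2(4B)^4$ candidates. If $t\in W_I$, then $\pi(I)$ is a clique of $\Gamma_t$, so any $t$ lies in the windows of $O(m\kappa^3B^4)$ candidates. If two open intervals meet, one contains the points immediately to the right of the left end of the other. Hence the number of pairs of candidates with intersecting windows is
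\[
 O(m^3\kappa^3B^8)\le n^3(\log n)^{O(1)} .
\]
We list the differences $t_I-t_{I'}$ for these pairs. We add the differences $t_I-t_J$, where $t_J$ is a finite end of $W_I$ and $J\ne I$. The list depends only on the record.

Consider a second generic solution with the same record and the same signs on this list. For it, too, $t_I\in W_I$ holds for all flips $I$ of $C$. Two such flips have their critical times in the same order for both solutions: the list decides this if their windows meet, and the record decides it otherwise. By Proposition~\ref{prop:order} the second solution also realizes $C$.

By Warren's theorem, each record thus accounts for at most $\big(n^2(\log n)^{O(1)}\big)^D$ chains. Here $D=2n$ if $p$ and $c$ vary, and $D=n$ if $p$ is fixed. \hfill$\square$
\vskip.2cm

Propositions~\ref{prop:lower} and \ref{prop:upper} together give the growth rates.

\begin{theorem}\label{thm:count}
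As $n\to\infty$,
\[
 \log R(n)=4n\log n+O(n\log\log n),\qquad \log R_p(n)=2n\log n+O(n\log\log n),
\]
where the second estimate is uniform in $p_1<\dots<p_n$. \hfill$\square$
\end{theorem}

\section{On the complexity of the classification problem}
\label{sec:hard}
The class $\exists\bbR$ consists of the decision problems that reduce in polynomial time to the real solvability of a system of polynomial equations and inequalities with integer coefficients. It contains NP. By the theorem of Mn\"ev and Shor \cite{Mne88,Sho91} (see also \cite{Mat14}), it is $\exists\bbR$-complete to decide whether there are points $(a_i,b_i)$ in the plane such that each triple has a prescribed non-zero orientation.

We may require in addition that $a_1<\dots<a_N$. Indeed, the orientations single out the vertices of the convex hull and the angular order of the other points around such a vertex. A projective map sends this vertex to infinity in the vertical direction, and we then discard it.

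For $v_1<v_2<v_3$ put $\rho(v_1,v_2,v_3)=(v_2-v_1)/(v_3-v_2)$. The function of Example~\ref{ex:hexagon} is then
\[
 Q(v_1,\dots,v_5)=\rho(v_1,v_2,v_3)\,\rho(v_3,v_4,v_5).
\]

\begin{proposition}\label{prop:Q}
The following problem is $\exists\bbR$-hard. Given real variables in a prescribed strict order, and conditions $Q>1$ or $Q<1$ on some increasing five-tuples of them, decide whether all conditions can be satisfied.
\end{proposition}
\noindent\textit{Proof:} The map $b_i\mapsto b_i+\lambda a_i+\mu$ preserves orientations. So in the problem above we may require $a_1<\dots<a_N<b_1<\dots<b_N$. A triple $i<j<k$ is then positively oriented if and only if $\rho(b_i,b_j,b_k)<\rho(a_i,a_j,a_k)$, and negatively oriented if and only if the opposite strict inequality holds.

It remains to express a comparison $\rho(X)<\rho(Y)$ between increasing triples of variables $X=(x_1,x_2,x_3)$ and $Y=(y_1,y_2,y_3)$. For each comparison we introduce five new variables $z'<z<Z<w<W$, larger than all previous ones, and impose
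\[
 Q(X,z,Z)<1,\quad Q(x_3,z,Z,w,W)>1,\quad Q(y_3,z',Z,w,W)<1,\quad Q(Y,z',Z)>1 .
\]
These four conditions say that
\[
 \rho(X)<\frac1{\rho(x_3,z,Z)}<\rho(Z,w,W)<\frac1{\rho(y_3,z',Z)}<\rho(Y),
\]
so they imply the comparison. Conversely, if the comparison holds, choose $\rho(X)<s_1<s_2<s_3<\rho(Y)$ and put
\[
 z=\frac{Z+s_1x_3}{1+s_1},\qquad z'=\frac{Z+s_3y_3}{1+s_3},\qquad w=Z+s_2,\qquad W=w+1 .
\]
For large $Z$ the variables are in the required order, and the three middle terms above equal $s_1,s_2,s_3$. \hfill$\square$

\begin{theorem}\label{thm:hard}
It is $\exists\bbR$-complete to decide whether a maximal chain of a Tamari lattice, given by its list of flips, is realized by a solution.
\end{theorem}
\noindent\textit{Proof:} Membership in $\exists\bbR$ follows from Theorem~\ref{thm:criterion}. For hardness, take an instance of the problem in Proposition~\ref{prop:Q}, omitting variables that occur in no condition. For each condition take a block with six elements, carrying the chain $H^+$ if the condition is $Q>1$ and $H^-$ if it is $Q<1$. We regard its five flips as \emph{copies} of the five variables in the condition.

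The function $Q$ increases in its second and fourth arguments and decreases in the others. Call the second and fourth flips of $H^+$, and the first, third and fifth flips of $H^-$, \emph{low} copies. Call the remaining ones \emph{high}. The condition of a block stays true if the time of a low copy is increased, or that of a high copy is decreased, as long as the five times remain in order.

Let $\omega$ list all copies in the order of their variables, with the low copies of each variable before its high copies. Let $C=\alpha\omega\beta$ be the chain of Proposition~\ref{prop:join}. It is constructed in polynomial time.

Suppose the instance has a solution. Assign to the copies times that are ordered as in $\omega$ and are close to the values of their variables. The strict inequalities persist, so each block can be realized with these times by Example~\ref{ex:hexagon}. By Proposition~\ref{prop:join}, $C$ is realized.

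Suppose now that $C$ is realized. By Proposition~\ref{prop:join} and Example~\ref{ex:hexagon}, the event times of each block satisfy its condition. Give each variable a value in the closed interval spanned by the times of its copies, no smaller than those of its low copies and no larger than those of its high copies. These values are in the prescribed order. Moving each copy to the value of its variable preserves all conditions, so the instance has a solution. \hfill$\square$

\section{Summary and conclusions}
\label{sec:conclusions}
The evolutions of generic tree-shaped KP-II line solitons are the maximal Tamari chains whose balance equations have a positive solution. This is no restriction for up to six phases, which is precisely the range worked out in \cite{DMH11}. It excludes some chains for every larger number of phases, and asymptotically almost all of them. Each of the $2n$ real parameters of a solution contributes a factor $n^{2+o(1)}$ to the number of evolutions.

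For fixed rational spectral parameters, Proposition~\ref{prop:order} reduces realizability to linear programming. The hardness in Theorem~\ref{thm:hard} thus comes entirely from the freedom in $p$. Unless $\mathrm{NP}=\exists\bbR$, the realized chains have no combinatorial characterization that can be checked in polynomial time, even with the help of a certificate of polynomial size.

We have not determined whether the error terms in Theorem~\ref{thm:count} can be reduced to $O(n)$. All our results concern the tropical approximation of the tree-shaped class. The corresponding questions for the evolutions of plabic graphs studied in \cite{GPW22} are not addressed here.

\appendix
\section{Some combinatorial results}
\label{AppA}
The first proposition is essentially contained in the work of Froese and Renken, who describe triangulations of three-dimensional cyclic polytopes by their graphs \cite{FR21} and count the graphs with property (2) exactly \cite{FR24}. We give a direct proof of what we use.

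\begin{proposition}\label{prop:graph}
Let $\Gamma$ be the graph of a maximal chain of triangulations of the $m$-gon, $m\ge4$.\\
(1) If $e\prec e'$ are edges of $\Gamma$, every triangulation containing $e$ precedes every one containing $e'$.\\
(2) If $ik\prec jl$ are edges of $\Gamma$, then $il$ is an edge of $\Gamma$.\\
(3) $\Gamma$ determines the set of flips, and there are fewer than $m^2$ of them. Every triangle, edge or vertex occurring in the chain is contained in a flip.\\
(4) For given $m$ there are at most $(m+1)^{m\lceil\log_2m\rceil}$ such graphs.
\end{proposition}
\noindent\textit{Proof:} (1) Let $e=ik$ and $e'=jl$. We have $r(j)\le k$ when $ik$ is present and $r(j)\ge l$ when $jl$ is present, and $r(j)$ never decreases.

(2) For $i=1$ the edge $il$ belongs to the initial fan. For $1<i<m$, the larger neighbors of $i$ in $\Gamma$ are exactly the values taken by $r(i)$, which runs from $i+1$ to $m$. Let $k'\ge k$ be the largest such value with $k'\le l$, and suppose $k'<l$. Some flip raises $r(i)$ from $k'$ to a value $l'>l$, and it creates the triangle $ik'l'$. But $ik'\prec jl\prec k'l'$, so by (1) the edges $ik'$ and $k'l'$ are never present together. Hence $k'=l$.

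(3) Each edge $jk$ of $\Gamma$ with $1<j<k<m$ is the middle pair of exactly one flip $ijkl$, the one that raises $r(j)$ from $k$. Here $l$ is the next neighbor of $j$ after $k$ in $\Gamma$. By reflection, $i$ is the last neighbor of $k$ before $j$. All flips arise in this way. The two fans have no triangle in common, so every triangle that occurs is created or removed by a flip.

(4) Split an interval of vertices into a left and a right half. By (2), a vertex $i$ on the left is adjacent to a vertex $l$ on the right if and only if $i$ has a neighbor $k\le l$ on the right and $l$ has a neighbor $j\ge i$ on the left. So the edges between the halves are determined if we know, for each vertex, its nearest neighbor in the other half, or that it has none. Repeating this within the halves determines $\Gamma$ in $\lceil\log_2m\rceil$ rounds. \hfill$\square$

\begin{proposition}\label{prop:sample}
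Let $n$ be large, $4\le m\le n$ and $\kappa=\lceil5\log^3n\rceil$. For every graph $\Gamma$ on $[m]$ there is a set $S\subset[m]$ with $4\le|S|\le2m/\log n+4$ and the following property. If $e$ and $e'$ are the first and the last, with respect to $\prec$, of $2\kappa+2$ pairwise crossing edges of $\Gamma$, then $e\prec f\prec f'\prec e'$ for some edges $f,f'$ of $\Gamma$ with all their ends in $S$.
\end{proposition}
\noindent\textit{Proof:} For each such pair $(e,e')$ fix one family of $2\kappa+2$ edges. Its members are linearly ordered by $\prec$ and have pairwise different ends. Split the $2\kappa$ members between $e$ and $e'$ into the first $\kappa$ and the last $\kappa$.

Put each vertex into $S$ independently with probability $1/\log n$. The probability that a given group of $\kappa$ edges has no member with both ends in $S$ is $(1-\log^{-2}n)^\kappa\le n^{-5}$. There are at most $2m^4$ groups, so the required property fails with probability at most $2/n$. By Markov's inequality, $|S|>2m/\log n$ has probability at most $1/2$. Hence some $S$ avoids both events, and we enlarge it to four elements if necessary. \hfill$\square$

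\end{document}
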